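\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hb}{\overline{h}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\nconn}{\overset{\ge\alpha}{\nleftrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf DISCONNECTION FOR THE GAUSSIAN FREE FIELD\\ VIA GAUSSIAN ISOPERIMETRY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We give a short proof of Sznitman's upper bound on the probability that an
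excursion-set of the Gaussian free field on $\IZ^d$, $d\ge3$, in its strongly
percolative regime, fails to connect a large box to the boundary of a larger
concentric box. We show by a deterministic argument that every disconnecting
configuration is far from every typical configuration, and we apply the
Gaussian isoperimetric inequality. There is no decomposition of the field and
no coarse graining of the disconnection event. The shape of the box plays no
role, so that Nitzschner's extension to compact sets follows as well.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The excursion-sets of the Gaussian free field form a percolation model with
slowly decaying correlations, see \cite{BLM87}, \cite{RS13}. Because of these
correlations, isolating a box of side-length $N$ in the percolative phase has
an exponential cost of order $N^{d-2}$, rather than the surface order $N^{d-1}$
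familiar from Bernoulli percolation. The precise upper bound is the main result
of Sznitman \cite{Szn15}. Nitzschner \cite{Nit18} extended it to compact sets
by means of the solidification estimates of Nitzschner and Sznitman
\cite{NS20}. Later work treats the conditioned field \cite{CN20}, random
conductances \cite{CN21}, and general strongly correlated Gaussian fields
\cite{CMN26}. These proofs split the field into a local and a global part,
cover the disconnection event by events attached to collections of bad boxes,
and balance the number of collections against the cost of each. The purpose of
this note is to prove Sznitman's theorem without any of these steps.

\medskip
Let us state the result. For $d\ge3$, let $\IP$ be the law of the centered
Gaussian field $\varphi=(\varphi_x)_{x\in\IZ^d}$ whose covariance is the Green
function $g(\cdot,\cdot)$ of the simple random walk, and set
$E^{\ge\alpha}=\{x\in\IZ^d;\ \varphi_x\ge\alpha\}$. We write $K\nconn K'$ when
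no nearest neighbor path in $E^{\ge\alpha}$ leads from $K$ to $K'$. Fix $M>1$,
let $B_N$ be the sup-norm ball of radius $N$ around the origin, $\partial B_N$
its outer boundary, and
\begin{equation}\label{0.1}
A_N=\{\partial B_N\nconn S_N\},\quad\text{where }
S_N=\{x\in\IZ^d;\ |x|_\infty=[MN]\}.
\end{equation}
Theorem 5.5 of \cite{Szn15}, which is Theorem \ref{thm:box} below, asserts that
\begin{equation}\label{0.2}
\limsup_N\frac1{N^{d-2}}\log\IP[A_N]\le
-\frac1{2d}\,(\hb-\alpha)^2\capa_{\IR^d}([-1,1]^d),
\quad\text{for }\alpha<\hb .
\end{equation}
Here $\capa_{\IR^d}$ is the Brownian capacity, and $\hb$ is the threshold of
the strongly percolative regime, whose definition we recall in (\ref{4.3}).
Duminil-Copin, Goswami, Rodriguez and Severo \cite{DGRS23} have since shown that
$\hb$ coincides with the other critical levels of the model, so that
(\ref{0.2}) matches the lower bound in Theorem 2.1 of \cite{Szn15}. We do not
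use this fact.

\medskip
With no additional work, the argument gives a bound that is uniform in the set
to be disconnected. We show in Theorem \ref{thm:unif} that when
$\alpha<h<\hb$, $0<\delta<1$ and $R$ is large,
\begin{equation}\label{0.3}
\IP[K^{2\ell}\nconn\partial_iB_R]\le
\exp\Big\{-\frac12\,(h-\alpha)^2\capa(K)\Big\},
\quad\text{with }\ell=[R^\delta],
\end{equation}
for every $K\subseteq\IZ^d$ whose $2\ell$-neighborhood $K^{2\ell}$ is contained
in $B_R$ (here $\partial_i$ denotes the inner boundary and $\capa$ the random
walk capacity). Both (\ref{0.2}) and the upper bound of \cite{Nit18} follow
directly from (\ref{0.3}).

\medskip
The proof runs as follows. Fix $\alpha<h<\hb$, and let $r$ be a small power of
$N$. By the definition of $\hb$ and a union bound, with probability at least
$\frac12$ every path in a large box can be followed, within distance $r$, by a
path in $E^{\ge h}$. Take a configuration $\phi$ with this property, a
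configuration $\phi'$ in $A_N$, and let $\Sigma$ be the set where
$\phi-\phi'\ge h-\alpha$. Any path from $\partial B_N$ to $S_N$ along which
$\phi\ge h$ has to meet $\Sigma$. Hence the $r$-neighborhood of $\Sigma$
surrounds a box of radius $N-o(N)$. One application of the Cauchy--Schwarz
inequality to the Dirichlet form then shows that
$\capa(\Sigma)\ge(1-o(1))\capa(B_N)$. This puts $\phi$ and $\phi'$ at distance
at least $(1-o(1))(h-\alpha)\capa(B_N)^{1/2}$ in the Euclidean structure of the
Gaussian measure, and isoperimetry gives (\ref{0.2}).

\medskip
The gain comes from the fact that $\frac12$ is all we need for the probability
of the good event. In \cite{Szn15} the bad event has to be negligible at speed
$N^{d-2}$, which is why one passes to independent local fields. The harmonic
remainders then require the Harnack inequality and a metric entropy bound, and
the capacity of the bad boxes is estimated by a projection and a Wiener-type
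criterion (or, in \cite{Nit18}, by the multi-scale analysis of \cite{NS20}).
Here we only use textbook identities for the capacity and the Gaussian
isoperimetric inequality, of which the Borell--TIS inequality used in
\cite{Szn15} is a standard consequence. From \cite{Szn15} we take the
definition of $\hb$, but no result.

\medskip
Several ingredients have precedents. Linking good boxes into paths, as in Lemma
\ref{lem:follow}, is the usual device of static renormalization, see Chapter 7
of \cite{Gri99} and Lemma 5.3 of \cite{Szn15}. Testing the field against an
equilibrium measure is done in Sections 3 and 4 of \cite{Szn15}. Muirhead
\cite[Section 2.2]{Mui23} combines isoperimetry with the Cauchy--Schwarz
inequality to bound the effect of a change of level on an increasing event.
Lemma \ref{lem:gauss} is a variant of this argument, with a capacity in place
of the inverse of a one-site variance. For independent weights, concentration
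inequalities control the lower deviations of minimal cutsets in \cite{Zha07},
\cite{RT10}. Finally, Proposition \ref{prop:cap} is a solidification estimate
in the spirit of \cite{NS20}, with a different hypothesis and a different
proof, see Remark \ref{rem:cap}.

\medskip
Section 1 fixes the notation and lists the classical facts that we quote.
Section 2 contains the Gaussian estimate and Section 3 the capacity estimate.
In Section 4 we combine them to prove (\ref{0.3}) and (\ref{0.2}). The
constants $c,c_0,c_1$ are positive and depend only on $d$.

\section{Notation and classical facts}

In this section we collect everything that the proof of (\ref{0.2}) takes from
the literature.

\medskip
Distances and diameters in $\IZ^d$ refer to the sup-norm, and $[s]$ is the
integer part of $s$. For an integer $r\ge0$, $B(x,r)$ is the closed ball of
radius $r$ around $x$, $B_r=B(0,r)$, and $K^r=K+B_r$ is the $r$-neighborhood of
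$K\subseteq\IZ^d$. Paths and connected components refer to the nearest neighbor
graph. The set $\partial K$ consists of the sites outside $K$ with a neighbor
in $K$, and $\partial_iK$ of the sites of $K$ with a neighbor outside $K$. We
give each bond $b$ of $\IZ^d$ the orientation of its coordinate axis, write
$\nabla_bf$ for the increment of $f$ along $b$, and define the Dirichlet form
\begin{equation}\label{1.1}
\cE(f,f')=\frac1{2d}\sum_b\nabla_bf\;\nabla_bf' .
\end{equation}

Let $K\subset\IZ^d$ be finite. Its equilibrium measure $e_K$ gives to $x\in K$
the probability that the simple random walk started at $x$ never returns to
$K$, and $\capa(K)$ is the total mass of $e_K$. The equilibrium potential
$u_K(x)=\sum_yg(x,y)\,e_K(y)$ is the probability that the walk started at $x$
visits $K$. In particular $0\le u_K\le1$, with $u_K=1$ on $K$. One has (see
Chapter VI of \cite{Spi76} and Section 2 of \cite{Woe00})
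\begin{align}
&\sum_{x,y}e_K(x)\,g(x,y)\,e_K(y)=\cE(u_K,u_K)=\capa(K),\label{1.2}\\
&\cE(F,u_K)=\sum_xF(x)\,e_K(x),\quad\text{for finitely supported }F,
\label{1.3}\\
&\capa(K)=\inf\{\cE(f,f);\ f\text{ finitely supported},\ 0\le f\le1,\
f=1\text{ on }K\}.\label{1.4}
\end{align}
The random walk capacity is related to the capacity of standard Brownian motion
by (see for instance Section 2 of \cite{BD93})
\begin{equation}\label{1.5}
\lim_N\frac1{N^{d-2}}\capa(B_N)=\frac1d\capa_{\IR^d}([-1,1]^d).
\end{equation}

Lastly, let $\gamma$ be the standard Gaussian measure on $\IR^n$, and
$|\cdot|$ the Euclidean norm. The isoperimetric inequality of Borell
\cite{Bor75} and Sudakov and Tsirelson \cite{ST78} implies (see Section 2.1 of
\cite{Led01}) that for Borel sets $X,X'\subseteq\IR^n$ and $t\ge0$,
\begin{equation}\label{1.6}
\begin{array}{l}
\text{if $\gamma(X)\ge\frac12$ and $|\xi-\xi'|\ge t$ for all $\xi\in X$,
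$\xi'\in X'$,}\\[0.5ex]
\text{then $\gamma(X')\le e^{-t^2/2}$.}
\end{array}
\end{equation}

\section{A Gaussian estimate}

In this section we translate (\ref{1.6}) into a statement about capacities. An
event is unlikely if, in order to reach it from a typical configuration, one
has to lower the field on a set of large capacity. That set may depend on the
two configurations in an arbitrary way, and this is why we will not have to
enumerate interfaces.

\begin{lemma}\label{lem:gauss}
Let $\Lambda\subset\IZ^d$ be finite and $a,\kappa>0$. Let $G$ and $A$ be events
depending only on the field in $\Lambda$, with $\IP[G]\ge\frac12$. Assume that
\begin{equation}\label{2.1}
\capa\big(\{x\in\Lambda;\ \phi_x-\phi'_x\ge a\}\big)\ge\kappa,
\quad\text{for all $\phi\in G$ and $\phi'\in A$}.
\end{equation}
Then $\IP[A]\le\exp\{-\frac12a^2\kappa\}$.
\end{lemma}

\begin{proof}
We view $G$ and $A$ as subsets of $\IR^\Lambda$. Let $Q$ be the symmetric
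square root of the matrix $(g(x,y))_{x,y\in\Lambda}$, so that $Q$ maps the
standard Gaussian measure on $\IR^\Lambda$ to the law of
$(\varphi_x)_{x\in\Lambda}$. Suppose that $Q\xi\in G$ and $Q\xi'\in A$, and let
$\Sigma\subseteq\Lambda$ be the set where $Q\xi-Q\xi'\ge a$. By (\ref{1.2}) we
have $|Qe_\Sigma|^2=\capa(\Sigma)$, and therefore
\[
a\capa(\Sigma)\le\langle e_\Sigma,Q(\xi-\xi')\rangle
=\langle Qe_\Sigma,\xi-\xi'\rangle\le\capa(\Sigma)^{1/2}\,|\xi-\xi'| .
\]
By (\ref{2.1}) this gives $|\xi-\xi'|\ge a\sqrt\kappa$. We conclude by applying
(\ref{1.6}) to the preimages of $G$ and $A$ under $Q$.
\end{proof}

\section{A lower bound on capacity}

This section is deterministic. A set that surrounds $K$ has at least the
capacity of $K$. We show that this remains almost true for a set of which only
a thin neighborhood surrounds $K$, at some distance.

\begin{proposition}\label{prop:cap}
Let $K\ne\emptyset$ and $\Sigma$ be finite subsets of $\IZ^d$, and let
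$r,\ell\ge1$ be integers. Assume that
\begin{equation}\label{3.1}
\text{every connected component of $\IZ^d\setminus\Sigma^r$ that meets
$K^\ell$ is finite.}
\end{equation}
Then
\begin{equation}\label{3.2}
\capa(\Sigma)^{1/2}\ge(1-c_0\,\ve)\capa(K)^{1/2},
\quad\text{where }\ve=(r^{d+1}/\ell)^{1/3}.
\end{equation}
\end{proposition}

\begin{proof}
We will have $c_0\ge1$, so we may assume that $\ve<1$ and
$\capa(\Sigma)\le\capa(K)$. Let $f$ be finitely supported, with $0\le f\le1$
and $f=1$ on $\Sigma$.

\medskip
We first show that $f$ is close to $1$ on $\Sigma^r$, apart from a small set of
``holes''
\[
H=\{x\in\Sigma^r;\ f(x)<1-\ve\}.
\]
A site $x\in H$ is joined to $\Sigma$ by a self-avoiding path in $B(x,r)$ with
at most $dr$ bonds, along which $f$ increases by at least $\ve$. By the
Cauchy--Schwarz inequality,
$\ve^2\le dr\sum_{b\subset B(x,r)}(\nabla_bf)^2$. We sum over $x\in H$. Each
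bond lies in at most $(2r+1)^d$ of the balls, so that
\begin{equation}\label{3.3}
|H|\le c_1\,\ve^{-2}r^{d+1}\cE(f,f)=c_1\,\ve\,\ell\;\cE(f,f).
\end{equation}

Next, we fill in the region enclosed by $\Sigma^r$. Let $U$ be the union of
$\Sigma^r$ and of the components in (\ref{3.1}). Then $U$ is finite,
$K^\ell\subseteq U$, and $\partial_iU\subseteq\Sigma^r$. We define the finitely
supported function
\[
F=1-\ve\ \text{ on }U,\qquad F=\min(f,1-\ve)\ \text{ outside }U .
\]
Observe that
\begin{equation}\label{3.4}
|\nabla_bF|\le|\nabla_bf|,\quad\text{when $b$ has no endpoint in $H$.}
\end{equation}
Indeed, if both endpoints of $b$ are in $U$, the left-hand side vanishes.
Otherwise each endpoint lies outside $U$ or in $\partial_iU\setminus H$, and at
all such sites $F=\min(f,1-\ve)$. On the remaining bonds, of which there are at
most $2d|H|$, we simply use $|\nabla_bF|\le1$.

\medskip
Finally, we test $F$ against an average of equilibrium potentials,
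\[
v(x)=\frac1{|B_\ell|}\sum_{y\in B_\ell}u_{K+y}(x)
=\frac1{|B_\ell|}\sum_{z\in B(x,\ell)}u_K(z).
\]
This function satisfies
\begin{equation}\label{3.5}
\cE(F,v)=(1-\ve)\capa(K),\qquad\cE(v,v)\le\capa(K),\qquad
\sup_b|\nabla_bv|\le\frac1\ell .
\end{equation}
The first relation follows from (\ref{1.3}), because $K+y\subseteq U$ for each
$y\in B_\ell$. The second follows from (\ref{1.2}) and convexity. For the
third, note that $|B_\ell|\,\nabla_bv$ is the difference of two sums of
$(2\ell+1)^{d-1}$ values of $u_K$ each, and that $0\le u_K\le1$.

\medskip
We now split the sum defining $\cE(F,v)$ according to whether or not the bond
has an endpoint in $H$. By (\ref{3.4}), (\ref{3.5}) and the Cauchy--Schwarz
inequality,
\[
(1-\ve)\capa(K)\le\cE(f,f)^{1/2}\capa(K)^{1/2}+\frac{|H|}\ell .
\]
By (\ref{3.3}) the last term is at most $c_1\ve\,\cE(f,f)$. Taking the infimum
over $f$, see (\ref{1.4}), we obtain
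\[
(1-\ve)\capa(K)\le\capa(\Sigma)^{1/2}\capa(K)^{1/2}+c_1\,\ve\capa(\Sigma).
\]
Since $\capa(\Sigma)\le\capa(K)$, this yields (\ref{3.2}) with $c_0=1+c_1$.
\end{proof}

\begin{remark}\label{rem:cap}
1) The scales $r$ and $\ell$ do have to be polynomially separated. Let
$K=B_\ell$, and let $\Sigma$ be a grid of mesh $r\le\ell$ on
$\partial_iB_{2\ell}$. Then (\ref{3.1}) holds, but
$\capa(\Sigma)\le|\Sigma|\le c(\ell/r)^{d-1}$, which is much smaller than
$\capa(K)$ when $r^{d-1}\gg\ell$.

\medskip\noindent
2) The solidification estimates of \cite{NS20} only need the ratio of the two
scales to be small, but they assume that the obstacles are hit with a
non-degenerate probability at the smaller scale. Proposition \ref{prop:cap}
does not imply them. It suffices here because we are free to take $r$ to be a
very small power of $N$, whereas the enumeration of bad boxes in \cite{Szn15}
leads to boxes of side-length of order $(N\log N)^{1/(d-1)}$.

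\medskip\noindent
3) Truncating a function in order to neglect a small set of jumps is a familiar
idea in free discontinuity problems, see \cite{DCL89}.\hfill$\square$
\end{remark}

\section{Disconnection upper bounds}

In this section we prove (\ref{0.3}) and deduce (\ref{0.2}). We begin by
recalling the definition of $\hb$ from (5.1)--(5.3) of \cite{Szn15}. For an
integer $L\ge1$ and $z\in L\IZ^d$, consider the boxes in $\IZ^d$
\[
C_z=z+[0,L)^d\subseteq D_z=z+[-3L,4L)^d .
\]
Call a connected set \emph{large} when its diameter is at least $L/10$. Given
$\beta>\beta'$, one says that $\varphi$ strongly percolates at levels
$\beta,\beta'$ when the probabilities
\begin{align}
&\IP\big[\text{$C_0\cap E^{\ge\beta}$ has no large component}\big],
\label{4.1}\\[1ex]
&\IP\big[\text{some large components of $C_0\cap E^{\ge\beta}$ and of
$C_z\cap E^{\ge\beta}$}\label{4.2}\\
&\quad\;\text{are not connected to each other in $D_0\cap E^{\ge\beta'}$}\big],
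\nonumber
\end{align}
where $z$ is any of the $2d$ neighbors of $0$ in $L\IZ^d$, decay faster than
every power of $L$. Then
\begin{equation}\label{4.3}
\hb=\sup\{h\in\IR;\ \text{$\varphi$ strongly percolates at levels
$\beta,\beta'$ for all $\beta'<\beta<h$}\}.
\end{equation}
The next lemma is the only place where this definition enters.

\begin{lemma}\label{lem:follow}
Let $h<\hb$, $0<\theta<1$, and $L=[R^\theta]$. For all large integers $R$,
there is an event $G_R$ with $\IP[G_R]\ge\frac12$, depending only on the field
in $B_{3R}$, on which the following holds. For every path $\pi$ in $B_{2R}$
there is a path $\pi'$ in $E^{\ge h}\cap B_{3R}$, contained in the
$4L$-neighborhood of $\pi$, whose first and last points are within distance $L$
of the first and last points of $\pi$, respectively.
\end{lemma}

\begin{proof}
Pick $\beta\in(h,\hb)$. Call $z\in L\IZ^d$ good if none of the translates by
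$z$ of the events in (\ref{4.1}), (\ref{4.2}), with $\beta'=h$, occurs. Let
$G_R$ be the event that $z$ is good whenever $C_z$ meets $B_{2R}$. There are at
most $cR^d$ such $z$, and each fails to be good with a probability that decays
faster than every power of $R$. Hence $\IP[G_R]\to1$. Once $4L\le R$, the
corresponding boxes $D_z$ lie in $B_{3R}$, and $G_R$ depends only on the field
there.

On $G_R$, choose for each such $z$ a large component $\cC_z$ of
$C_z\cap E^{\ge\beta}$. Let $C_{z_0},\dots,C_{z_m}$ be the successive boxes
visited by $\pi$. Then $z_i$ and $z_{i+1}$ are neighbors in $L\IZ^d$, so that
$\cC_{z_i}$ is connected to $\cC_{z_{i+1}}$ in $D_{z_i}\cap E^{\ge h}$.
Consequently, some path $\pi'$ in $E^{\ge h}\cap\bigcup_iD_{z_i}$ leads from
$\cC_{z_0}$ to $\cC_{z_m}$. It has the required properties, since $C_z$ has
diameter less than $L$, and each point of $D_z$ is within distance $4L$ of each
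point of $C_z$.
\end{proof}

We can now prove the uniform bound.

\begin{theorem}\label{thm:unif}
Let $\alpha<h<\hb$ and $0<\delta<1$. There exists $R_0=R_0(d,\alpha,h,\delta)$
such that for all integers $R\ge R_0$, with $\ell=[R^\delta]$, and all
non-empty $K\subseteq\IZ^d$ with $K^{2\ell}\subseteq B_R$,
\begin{equation}\label{4.4}
\IP[K^{2\ell}\nconn\partial_iB_R]\le
\exp\Big\{-\frac12\,(h-\alpha)^2\capa(K)\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Pick $h'\in(h,\hb)$, and set $a=h'-\alpha$, $L=[R^{\delta/(d+2)}]$ and $r=4L$.
Then $L\le\ell\le R$, and $\ve=(r^{d+1}/\ell)^{1/3}$ tends to $0$ as
$R\to\infty$. We choose $R_0$ so that for $R\ge R_0$, Lemma \ref{lem:follow}
provides an event $G_R$ for the level $h'$ and this $L$, and so that
\begin{equation}\label{4.5}
(1-c_0\,\ve)\,a\ge h-\alpha .
\end{equation}
Let $A$ be the event in (\ref{4.4}). It depends only on the field in $B_R$,
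because a path can be stopped at its first visit to $\partial_iB_R$. Given
$\phi\in G_R$ and $\phi'\in A$, set
\[
\Sigma=\{x\in B_{3R};\ \phi_x-\phi'_x\ge a\}.
\]

We claim that (\ref{3.1}) holds. Otherwise, there is a path $\pi$ in
$B_{2R}\setminus\Sigma^r$ from $K^\ell$ to $\partial_iB_{2R}$. Let $\pi'$ be
the path that Lemma \ref{lem:follow} attaches to $\pi$ in the configuration
$\phi$. It starts in $K^{\ell+L}\subseteq K^{2\ell}$ and ends at a point of
sup-norm at least $2R-L\ge R$, so it visits $\partial_iB_R$. Since
$\phi'\in A$, some point $x$ of $\pi'$ satisfies $\phi'_x<\alpha$. On the other
hand $\phi_x\ge h'$ and $x\in B_{3R}$, whence $x\in\Sigma$. But $x$ is within
distance $r$ of $\pi$, which contradicts the fact that $\pi$ avoids $\Sigma^r$.

Proposition \ref{prop:cap} and (\ref{4.5}) now show that
$\capa(\Sigma)\ge\kappa$, where $\kappa=a^{-2}(h-\alpha)^2\capa(K)$. Lemma
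\ref{lem:gauss}, with $\Lambda=B_{3R}$ and $G=G_R$, yields (\ref{4.4}).
\end{proof}

Sznitman's theorem is the case of a box.

\begin{theorem}\label{thm:box}
For all $d\ge3$, $M>1$ and $\alpha<\hb$, the event $A_N$ in {\rm(\ref{0.1})}
satisfies
\begin{equation}\label{4.6}
\limsup_N\frac1{N^{d-2}}\log\IP[A_N]\le
-\frac1{2d}\,(\hb-\alpha)^2\capa_{\IR^d}([-1,1]^d).
\end{equation}
\end{theorem}

\begin{proof}
Let $h\in(\alpha,\hb)$. For large $N$, we apply Theorem \ref{thm:unif} with
$R=[MN]\ge N+1$, $\delta=\frac12$ and $K=B_{N-2\ell}$. Then $K^{2\ell}=B_N$ and
$\partial_iB_R=S_N$. Any path from $B_N$ to $S_N$ passes through
$\partial B_N$, so $A_N\subseteq\{B_N\nconn S_N\}$ and
\[
\IP[A_N]\le\exp\Big\{-\frac12\,(h-\alpha)^2\capa(B_{N-2\ell})\Big\}.
\]
Since $\ell=o(N)$, (\ref{1.5}) gives (\ref{4.6}) with $h$ in place of $\hb$. It
remains to let $h$ increase to $\hb$.
\end{proof}

This completes the proof of (\ref{0.2}). As a complement, we recover Theorem
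3.1 of \cite{Nit18}.

\begin{corollary}\label{cor:compact}
Let $M>0$, let $W\subset(-M,M)^d$ be compact with interior $W^\circ$, and set
$W_N=(NW)\cap\IZ^d$. Then, for $\alpha<\hb$,
\begin{equation}\label{4.7}
\limsup_N\frac1{N^{d-2}}\log\IP[W_N\nconn S_N]\le
-\frac1{2d}\,(\hb-\alpha)^2\capa_{\IR^d}(W^\circ).
\end{equation}
\end{corollary}

\begin{proof}
We may assume that $W^\circ\ne\emptyset$. Let $V\subset W^\circ$ be compact and
non-empty, and let $K$ be the set of sites within sup-distance $1$ of $NV$. We
first check that
\begin{equation}\label{4.8}
\capa(K)\ge\frac1d\capa_{\IR^d}(NV)=\frac1d\,N^{d-2}\capa_{\IR^d}(V).
\end{equation}
Take $f$ as in (\ref{1.4}), and let $\widetilde f$ be its multilinear
interpolation on the unit cells of $\IZ^d$. It is Lipschitz, compactly
supported, and equal to $1$ near $NV$. The Dirichlet principle for Brownian
motion gives $\capa_{\IR^d}(NV)\le\frac12\int|\nabla\widetilde f|^2$. On a
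cell, each partial derivative of $\widetilde f$ is a convex combination of the
increments of $f$ along the $2^{d-1}$ bonds of the cell in that direction, and
each weight has integral $2^{1-d}$. Every bond belongs to $2^{d-1}$ cells, so
by Jensen's inequality
$\frac12\int|\nabla\widetilde f|^2\le\frac12\sum_b(\nabla_bf)^2=d\,\cE(f,f)$.
This proves (\ref{4.8}).

With $R=[MN]$ and $\delta=\frac12$, we have
$K^{2\ell}\subseteq W_N\subseteq B_R$ for large $N$. Theorem \ref{thm:unif} and
(\ref{4.8}) then give (\ref{4.7}) with any $h\in(\alpha,\hb)$ in place of
$\hb$, and $V$ in place of $W^\circ$. We let $h$ increase to $\hb$ and take the
supremum over $V$.
\end{proof}

\begin{remark}
The bound (\ref{4.8}), applied to $V=[-1,1]^d$, gives the half of (\ref{1.5})
used in Theorem \ref{thm:box}. Thus the asymptotic behavior of the Green
function is not needed anywhere in this note.\hfill$\square$
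\end{remark}

\end{document}
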